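\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[fleqn]{amsmath}
\usepackage{hyperref}

\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Completeness of binary Darboux transformations \\ in Fr\"olicher-Nijenhuis geometry}}
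\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"uller-Hoissen associated matrix PDE systems, equipped with a binary Darboux transformation, with each pair $N_1,N_2$ of type $(1,1)$ tensor fields whose Fr\"olicher-Nijenhuis brackets vanish. We determine which solutions this transformation reaches, under a rank condition met by all his finite-dimensional examples. A smooth solution can be matched to every order at a point by Darboux transforms of a seed with the same trace if and only if the two linear systems are formally gauge equivalent at the finitely many eigenvalues of the pencil $N_2-\lambda N_1$. Analytic equivalence gives uniform convergence. For analytic pencils, the system is free of algebraic constraints exactly when the rank of the pencil drops by at most one. In that case we solve the Cauchy problem by ODEs and one Birkhoff factorization, and show that diagonal seeds suffice for all non-resonant solutions. The results hold in any dimension, also at points where eigenvalues collide.
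\end{abstract}

\section{Introduction}

A tensor field $N$ of type $(1,1)$ on a manifold $\cM$ determines a graded derivation $d_N$ of the algebra of differential forms \cite{FN56}. If all Fr\"olicher-Nijenhuis brackets of $N_1$ and $N_2$ vanish, then $d_{N_1}$ and $d_{N_2}$ form a bi-differential calculus in the sense of \cite{DMH00}. On this basis, M\"uller-Hoissen \cite{MH25} studied the system
\begin{equation}
   d_{N_2} d_{N_1} \phi = d_{N_1}\phi \wedge d_{N_1}\phi   \label{phi_eq}
\end{equation}
for an $m\times m$ matrix $\phi$. It includes chiral models, the self-dual Yang-Mills equation, and non-autonomous and higher-dimensional versions of both. Specializing a theorem of \cite{DMH13}, he supplied it with a binary Darboux transformation $\phi\mapsto\phi-\theta\,\Omega^{-1}\eta$.

Two questions remain. The system is in general overdetermined, so it is not clear how many solutions it has. Nor is it clear how many of them the transformation produces. For the chiral models of \cite{MH25}, the version of the transformation worked out there gives only constants from the zero seed, and the search for exact solutions in the non-autonomous case was left open.

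We show that the local answers are governed by the \emph{eigenvalues} of the pencil $N_2-\lambda N_1$, the values of $\lambda$ at which its rank drops. Our standing assumption is that $N_1$ has constant rank $k$ and $\ker N_1\subseteq\ker N_2$. Let $n=\dim\cM$.
\begin{itemize}
\item Darboux transforms of a seed match a solution with the same trace to every order if and only if the two linear systems are formally equivalent at the eigenvalues. If the equivalence is analytic, they can be chosen to converge uniformly (Theorem~\ref{thm:main}). No assumption is made on the Jordan-Kronecker type of the pencil.
\item In the analytic case, the value of $d_{N_1}\phi$ at a point is unconstrained if and only if the rank drops there by at most one. The general solution then depends on $k$ matrix functions of $n-k+1$ variables, and we construct it (Theorem~\ref{thm:cauchy}).
\item For such pencils, every non-resonant solution is matched to any order from diagonal seeds, which solve linear equations. Under a Poincar\'e-type condition there is uniform convergence (Theorem~\ref{thm:seeds}). Without that condition, uniform approximation can fail (Example~\ref{ex:stokes}).
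\end{itemize}

Related results exist for particular equations with constant coefficients. For the self-dual Yang-Mills equation on flat space, there are Ward's correspondence \cite{Ward77} and its higher-dimensional versions \cite{Ward84}, Takasaki's description of formal solutions \cite{Taka84}, and the density of the Ward ans\"atze, proved by Ivancovich, Mason and Newman by approximating patching matrices \cite{IMN90}. The last is the closest precedent for our convergence statement. Recent work compares different Darboux-type formulas for that equation \cite{Li26}. Krichever \cite{Kric80} solved the chiral field equation by ODEs and a Riemann-Hilbert problem. Dressing orbits in two dimensions were studied in \cite{BP95,Wu97}, and the difference between formal and convergent gauge transformations is central to Domrin's local inverse scattering \cite{Domr06}. For $m=1$ and $N_1$ the identity, (\ref{phi_eq}) is the linear equation for conservation laws of a Nijenhuis tensor. Bolsinov, Konyaev and Matveev \cite{BKM23} described its solutions for analytic gl-regular tensors, including at singular points. Theorem~\ref{thm:cauchy} extends their count to the nonlinear system and to pencils. To our knowledge, none of the three statements above was available for general Fr\"olicher-Nijenhuis pairs.

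Section~\ref{sec:FN} fixes the geometric setting, and Section~\ref{sec:zerocurv} treats the linear system. The main theorem is proved in Section~\ref{sec:bDT}. Section~\ref{sec:regular} deals with the Cauchy problem and with diagonal seeds. Sections~\ref{sec:id} and \ref{sec:sdYM} apply the results to the equations of \cite{MH25}, and Section~\ref{sec:concl} states what remains open.

\section{Basics of Fr\"olicher-Nijenhuis pencils}
\label{sec:FN}

We work with smooth germs at a point $o\in\cM$. In the \emph{analytic case}, the tensor fields and the solutions are real-analytic, and we extend them to complex values of the coordinates. Matrices are complex, and the summation convention is used.

With $[X,Y]_N:=[NX,Y]+[X,NY]-N[X,Y]$, the derivation $d_N$ acts on functions and 1-forms by
\begin{align*}
   & d_Nf(X)=(NX)f \, , \\
   & d_N\alpha(X,Y)=(NX)\,\alpha(Y)-(NY)\,\alpha(X)-\alpha([X,Y]_N) \, .
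\end{align*}
We set $N(\lambda):=N_2-\lambda N_1$ and $d_\lambda:=d_{N_2}-\lambda\, d_{N_1}$. The vanishing of all Fr\"olicher-Nijenhuis brackets of $N_1,N_2$ means that
\begin{equation}
   [N(\lambda)X,N(\lambda)Y]=N(\lambda)\,[X,Y]_{N(\lambda)} \qquad \forall\lambda \, . \label{torsion}
\end{equation}
Throughout we assume (\ref{torsion}) and
\begin{equation}
   N_1 \mbox{ has constant rank } k\geq1 \, , \qquad K:=\ker N_1\subseteq\ker N_2 \, . \label{H}
\end{equation}
This holds if $N_1$ is the identity, and also in the setting of Section~6.1 of \cite{MH25}. It makes $N_2N_1^{-1}$ a partial Nijenhuis operator, a notion from the theory of Kronecker webs \cite{Pana17}.

By (\ref{torsion}), the distribution $\im N_1$ is involutive. We choose coordinates
\[
   x=(s^1,\ldots,s^k,y^1,\ldots,y^{n-k}) \, ,
\]
centered at $o$, in which it is spanned by $\pa_a=\pa/\pa s^a$, and vector fields $X_a$ with $N_1X_a=\pa_a$. Let
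\[
   Y_a:=N_2X_a \, , \qquad L_a:=N(\lambda)X_a=Y_a-\lambda\,\pa_a \, , \qquad S:=\{s=0\} \, .
\]
Since $[\pa_a,\pa_b]=0$, the field $[X_a,X_b]_{N_1}$ lies in $K$. Writing $[X_a,X_b]_{N_2}=C^c_{ab}X_c$ modulo $K$, we obtain
\begin{equation}
   [L_a,L_b]=C^c_{ab}\,L_c \, , \label{LL}
\end{equation}
with functions $C^c_{ab}$ that do not depend on $\lambda$.

The set of \emph{eigenvalues} at $o$ is
\[
   \sigma:=\{\lambda\in\bbC \, : \, \rk N(\lambda)(o)<k\} \, .
\]
It is contained in the zero set $Z$ of the real polynomial of degree $k$
\[
   \Delta(\lambda):=\det M(o,\lambda) \, , \qquad M_a{}^b:=L_a s^b=Y_as^b-\lambda\,\delta_a^b \, .
\]
Unlike $\sigma$, the set $Z$ may depend on the coordinates. A \emph{disc system} is a finite union $D\subset\bbC$ of disjoint closed discs whose interior contains $Z$. We write $D^-$ for the closure of its complement in the Riemann sphere.

\section{Zero curvature condition and wave functions}
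\label{sec:zerocurv}

Let $\cA$ be an $m\times m$ matrix of 1-forms that vanish on $K$, possibly depending on $\lambda$, and let $\cA_a:=\cA(X_a)$. We call $\cA$ \emph{flat} if $d_\lambda\cA=\cA\wedge\cA$. For large $\lambda$ we have $\ker N(\lambda)=K$. So (\ref{torsion}) shows that $[X,Y]_{N(\lambda)}$ lies in $K$ whenever $X$ does, first for large and then for all $\lambda$. Flatness therefore only has to be tested on the $X_a$, where it reads
\begin{equation}
   L_a\cA_b-L_b\cA_a-C^c_{ab}\,\cA_c=[\cA_a,\cA_b] \, . \label{flat}
\end{equation}

By a \emph{solution} we mean such a matrix $A$ that is independent of $\lambda$ and flat for all $\lambda$, so that
\[
   d_{N_1}A=0 \, , \qquad d_{N_2}A=A\wedge A \, .
\]
The first equation says $\pa_aA_b=\pa_bA_a$. Hence the solutions are exactly the forms $A=d_{N_1}\phi$ with $\phi$ satisfying (\ref{phi_eq}), and $\phi$ is unique if we require $\phi|_S=0$. The other equation of \cite{MH25}, $d_{N_1}((d_{N_2}g)\,g^{-1})=0$, is covered through $A=(d_{N_2}g)\,g^{-1}$. The trace of a solution is a scalar solution, and adding a scalar solution times $I$ to a solution gives a solution.

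An \emph{intertwiner} from $\cA$ to $\cA'$ is an invertible matrix $G(x,\lambda)$ with
\begin{equation}
   d_\lambda G=\cA'\,G-G\,\cA \, . \label{gauge}
\end{equation}
For $\lambda_0\in\bbC$, let $\fm$ be the maximal ideal of $\bbC[[x,\lambda-\lambda_0]]$. We call $\cA$ and $\cA'$ \emph{equivalent to order $\nu$} at $\lambda_0$ if (\ref{gauge}) holds modulo $\fm^\nu$ for some invertible formal series $G$. They are \emph{formally equivalent} at $\lambda_0$ if this is so for every $\nu$. They are \emph{analytically equivalent} at $\lambda_0$ if there is an intertwiner holomorphic near $(o,\lambda_0)$. All three are equivalence relations.

\begin{lemma}
\label{lem:wave}
Let $A$ be a solution.
\begin{itemize}
\item[(a)] For real $\lambda\notin Z$ there are unique germs $\psi$ and $w=(w^1,\ldots,w^{n-k})$ with
\[
   d_\lambda\psi=A\,\psi \, , \quad \psi|_S=I \, , \qquad d_\lambda w=0 \, , \quad w|_S=y \, .
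\]
The Taylor coefficients of the \emph{wave function} $\psi$ at $o$ are rational in $\lambda$, with poles only in $Z$. Those of positive degree vanish at $\lambda=\infty$.
\item[(b)] In the analytic case, $\psi$ and $w$ are holomorphic near $\{o\}\times D^-$ for every disc system $D$, and $\psi=I-\phi/\lambda+O(\lambda^{-2})$, where $A=d_{N_1}\phi$ and $\phi|_S=0$.
\item[(c)] At $\lambda_0\notin\sigma$, any two solutions are formally equivalent. In the analytic case they are analytically equivalent there.
\end{itemize}
\end{lemma}
\begin{proof}
For $\lambda\notin Z$, the $L_a$ span an involutive distribution complementary to $TS$, and $A$ is a flat connection along its leaves. The Frobenius theorem gives $\psi$ and $w$. The equation for $\psi$ is equivalent to
\[
   \pa_b\psi=(M^{-1})_b{}^a\,\Big(A_a\psi-(Y_ay^j)\,\frac{\pa\psi}{\pa y^j}\Big) \, ,
\]
which determines the Taylor coefficients recursively. Those of $M^{-1}$ are rational, have poles only in $Z$ and vanish at $\infty$. This proves (a). In the analytic case the coefficients of this system are holomorphic near $\{o\}\times D^-$. So (b) follows from the Frobenius theorem with parameters, and from the $\lambda^0$ term of $d_\lambda\psi=A\psi$ at $\infty$.

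For $\lambda_0\notin\sigma$, a generic real subspace of $T_o\cM$ of dimension $n-k$ is complementary to $\im N_1$ and, after complexification, to $\im N(\lambda_0)$. Adding linear functions of $y$ to the $s^a$, we can make it equal to $T_oS$, and then $\Delta(\lambda_0)\neq0$. The wave function for these coordinates is an intertwiner from $0$ to $A$ at $\lambda_0$, which proves (c).
\end{proof}

We use Birkhoff factorization in its elementary form. Consider the Banach algebra of bounded holomorphic matrix functions on a thin annular neighbourhood of $\pa D$. Each element $\Xi$ close to $I$ can be written as
\begin{equation}
   \Xi=\Xi_-^{-1}\,\Xi_+ \, , \qquad \Xi_-(\infty)=I \, , \label{birk}
\end{equation}
with $\Xi_+$ and $\Xi_-$ holomorphic and invertible near $D$ and $D^-$, respectively, and the factors depend holomorphically on $\Xi$. This follows from the additive splitting by the Cauchy integral and the inverse function theorem. By Liouville's theorem, a factorization (\ref{birk}) is unique whenever it exists.

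The next statement is the familiar argument of the dressing method \cite{ZS79,Kric80,DPW98}, in our setting.

\begin{proposition}
\label{prop:birk}
In the analytic case, let $\cA$ be flat and holomorphic near $\{o\}\times D$. Let $\Psi$ be the solution of $d_\lambda\Psi=\cA\Psi$, $\Psi|_S=I$, near $\{o\}\times\pa D$, and factorize $\Psi^{-1}=\psi^{-1}G$ as in (\ref{birk}). Then $A:=(d_\lambda\psi)\,\psi^{-1}$ is a solution, and $G$ is an intertwiner from $\cA$ to $A$. If $\cA$ is diagonal, so is $A$.
\end{proposition}
\begin{proof}
Since $\Psi(o,\lambda)=I$, the factorization exists for $x$ near $o$. From $\psi=G\Psi$ we get
\[
   (d_\lambda\psi)\,\psi^{-1}=(d_\lambda G)\,G^{-1}+G\cA\, G^{-1} \, .
\]
The left side is holomorphic on $D^-$, including at $\infty$, and the right side on $D$. So $A$ is independent of $\lambda$. It vanishes on $K$, and it is flat because $d_\lambda^2=0$. For diagonal $\cA$, the factorization can be done entry by entry.
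\end{proof}

\section{Completeness of binary Darboux transformations}
\label{sec:bDT}

From now on $m\geq2$. We only need the simplest case of the transformation in \cite{DMH13,MH25}. Let $P=\diag(p_1,\ldots,p_r)$ and $Q=\diag(q_1,\ldots,q_r)$ be constant, with \emph{parameters} $p_i,q_j\notin\sigma$ and $p_i\neq q_j$ for all $i,j$. Given a solution $A$, the \emph{seed}, let the columns $\theta_j$ of an $m\times r$ matrix $\theta$ and the rows $\eta_i$ of an $r\times m$ matrix $\eta$ satisfy
\begin{equation}
   d_{q_j}\theta_j=A\,\theta_j \, , \qquad d_{p_i}\eta_i=-\eta_i\,A \qquad \mbox{(no summation).} \label{linsys}
\end{equation}
The Sylvester equation $P\Omega-\Omega Q=\eta\theta$ has the solution $\Omega_{ij}=\eta_i\theta_j/(p_i-q_j)$. If $\Omega(o)$ is invertible, we call
\begin{equation}
   \tilde A=A-d_{N_1}(\theta\,\Omega^{-1}\eta) \, , \qquad
   \tilde G=I+\theta\,\Omega^{-1}(\lambda-P)^{-1}\eta \label{bDT}
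\end{equation}
a \emph{Darboux transform} of $A$ and its \emph{Darboux matrix}. The following fact is known, and we include the short computation.

\begin{proposition}[cf.\ \cite{DMH13,MH25}]
\label{prop:bDT}
$\tilde A$ is a solution, $\tilde G$ is an intertwiner from $A$ to $\tilde A$, and $\det\tilde G=\det(\lambda-Q)/\det(\lambda-P)$.
\end{proposition}
\begin{proof}
The determinant follows from $\eta\theta\Omega^{-1}=P-\Omega Q\Omega^{-1}$. By (\ref{linsys}), the matrix $E=d_{N_2}\Omega-(d_{N_1}\Omega)Q-(d_{N_1}\eta)\theta$ satisfies $PE=EQ$, so $E=0$. For $u=\theta\Omega^{-1}$ this gives $d_{N_2}u=\tilde Au+(d_{N_1}u)P$. Thus
\[
   d_\lambda u=\tilde Au-(d_{N_1}u)(\lambda-P) \, , \qquad d_\lambda\eta=-\eta A-(\lambda-P)\,d_{N_1}\eta \, ,
\]
and $d_\lambda\tilde G=\tilde A(\tilde G-I)-(\tilde G-I)A-d_{N_1}(u\eta)=\tilde A\tilde G-\tilde GA$. Intertwiners preserve flatness, so $\tilde A$ is a solution.
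\end{proof}

We fix a non-empty bounded open interval $J\subset\mathbb{R}$ whose closure does not meet $Z$.

\begin{theorem}
\label{thm:main}
Let $N_1,N_2$ satisfy (\ref{torsion}) and (\ref{H}), and let $A,A'$ be solutions with $\tr A=\tr A'$.
\begin{itemize}
\item[(a)] The following conditions are equivalent.
\begin{itemize}
\item[(i)] For every $\ell$, some Darboux transform $A^{(\ell)}$ of $A$ has the same $\ell$-jet at $o$ as $A'$.
\item[(ii)] $A$ and $A'$ are formally equivalent at every $\lambda_0\in\sigma$.
\end{itemize}
For a given $\ell$, equivalence to order $\nu=k(\ell+2)^2$ suffices, and all parameters of $A^{(\ell)}$ can be taken in $J$.
\item[(b)] In the analytic case, let $A$ and $A'$ be analytically equivalent at every $\lambda_0\in\sigma$. Then the $A^{(\ell)}$ can moreover be chosen so that they extend holomorphically to one complex neighbourhood of $o$ and converge there uniformly to $A'$.
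\end{itemize}
\end{theorem}

The trace condition reflects the fact that (\ref{bDT}) preserves $\tr A$, since $\det\tilde G$ does not depend on $x$. The proof rests on two lemmas. The first shows that it is enough to control an intertwiner on $S$. The second shows that Darboux matrices have enough freedom on $S$.

\begin{lemma}
\label{lem:rigid}
Let $A,A'$ be solutions and $\nu=k(\ell+2)^2$. Suppose that at every $\lambda_0\in Z$ there is a formal series $H$ with
\[
   d_\lambda H\equiv A'H-HA \, , \qquad H|_S\equiv I \qquad \mbox{modulo } \fm^\nu \, .
\]
Then $A$ and $A'$ have the same $\ell$-jet at $o$.
\end{lemma}
\begin{proof}
Let $F$ be the Taylor series in $x$ of $\psi'\psi^{-1}$, where $\psi,\psi'$ are the wave functions. It satisfies both equations exactly. Fix $\lambda_0\in Z$ and put $E=F-H$, a series in $x$ whose coefficients are Laurent series in $\lambda-\lambda_0$. A subscript $j$ denotes the homogeneous part of degree $j$ in $x$, and ``order'' means the order in $\lambda-\lambda_0$.

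For $j\leq\ell+1$, the order of $E_j|_S$ is at least $\nu-\ell-1$. This applies in particular to $E_0$. For $1\leq j\leq\ell+1$, the differential equation gives
\[
   M_a{}^b(o,\lambda)\,\pa_bE_j+(Y_ay^i)(o)\,\frac{\pa E_j}{\pa y^i}=T_{a,j} \, .
\]
Here $T_{a,j}$ is linear in $E_0,\ldots,E_{j-1}$ and their $x$-derivatives, with coefficients polynomial in $\lambda$, up to an error of order at least $\nu-\ell-1$. We recover $E_j$ from $E_j|_S$ and $T_{a,j}$ in $j$ steps, raising the degree in $s$ by one each time. Each step divides once by $\Delta$, and so lowers the order by at most $k$. By induction, the order of $E_j$ is at least
\[
   \nu-\ell-1-\tfrac12\,k\,j\,(j+1)\geq0 \, .
\]
Hence $F_1,\ldots,F_{\ell+1}$ have no poles in $Z$. By Lemma~\ref{lem:wave}(a) they are rational, have no other poles and vanish at $\infty$, so they are zero. The claim follows from $A'-A=d_\lambda F-A'(F-I)+(F-I)A$.
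\end{proof}

Let $E_{ij}$ denote the matrix units. A matrix $I+fE_{ij}$ with $i\neq j$ is called \emph{elementary}.

\begin{lemma}
\label{lem:approx}
Let $D$ be a disc system disjoint from the closure of $J$, and $B\subset\bbC^{n-k}$ a closed polydisc centered at $0$. Let $\gamma(y,\lambda)$ be a finite product of elementary matrices that are holomorphic near $B\times D$. For any $\nu$ and $\delta>0$ there is a matrix $R(y,\lambda)$, polynomial in $y$ and rational in $\lambda$, such that
\begin{itemize}
\item[(1)] $\|R-\gamma\|<\delta$ on $B\times D$, and $R\equiv\gamma$ modulo $\fm^\nu$ at every $\lambda_0\in Z$;
\item[(2)] every solution has a Darboux transform with parameters in $J$ and $\tilde G|_S=R$.
\end{itemize}
\end{lemma}
\begin{proof}
Call $R$ \emph{admissible} if $R=I+u(\lambda-T)^{-1}v$, where $u,T,v$ are polynomial in $y$, and the eigenvalues of the $r\times r$ matrices $T$ and $T-vu$ are $2r$ distinct constants in $J$.

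\emph{Admissible matrices satisfy (2).} Near $y=0$, a holomorphic change of basis makes $T$ a constant diagonal matrix $P$. Then $P-vu=\omega Q\omega^{-1}$ with $Q$ constant and diagonal, and $\omega(y)$ holomorphic and invertible. Let $\theta_j$ be the $j$th column of $\psi\cdot(u\omega)(w)$ at $\lambda=q_j$, and $\eta_i$ the $i$th row of $v(w)\cdot\psi^{-1}$ at $\lambda=p_i$. As the parameters are real, Lemma~\ref{lem:wave}(a) provides these also in the smooth case. They solve (\ref{linsys}). On $S$ we have $\eta\theta=vu\omega=P\omega-\omega Q$. So $\Omega|_S=\omega$ and $\tilde G|_S=R$.

\emph{Products.} By the cascade formula of realization theory \cite{BGK79}, the product $R_1R_2$ of two admissible matrices has the same form, with $u=(u_1,u_2)$ and
\[
   v=\begin{pmatrix}v_1\\v_2\end{pmatrix} , \quad
   T=\begin{pmatrix}T_1&v_1u_2\\0&T_2\end{pmatrix} , \quad
   T-vu=\begin{pmatrix}T_1-v_1u_1&0\\-v_2u_1&T_2-v_2u_2\end{pmatrix} .
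\]
It is admissible if the factors use disjoint subintervals of $J$. It therefore suffices to achieve (1) by an admissible $R$ for a single factor $\gamma=I+fE_{ij}$, with $J$ arbitrary.

\emph{One factor.} Let $\mathcal{V}$ be the span of the functions $y^\beta/(\lambda-p)$, where $\beta$ is a multi-index and $p\in J$. With respect to the supremum norm on $B\times D$, it is dense in the functions holomorphic near $B\times D$. Indeed, Taylor expansion in $y$ reduces this to functions $f(\lambda)$. By Runge's theorem, $(\lambda-p)f$ is a limit of polynomials in $(\lambda-p)^{-1}$, and every positive power of $(\lambda-p)^{-1}$ is a limit of divided differences in $p$ of elements of $\mathcal{V}$.

Taking the classes modulo $\fm^\nu$ at the points of $Z$ is a continuous linear map with finite-dimensional range. Its restriction to the dense subspace $\mathcal{V}$ has the same range, and thus has a bounded right inverse. After a small correction, we therefore find
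\[
   \tilde f=\sum_{l=1}^r\frac{f_l(y)}{\lambda-p_l}\in\mathcal{V} \, ,
\]
with distinct $p_l$, which is arbitrarily close to $f$ and has the same classes as $f$. Adding zero terms, we may assume $r>k\nu$. With $\Pi(\lambda)=\prod_l(\lambda-p_l)$ and a small real $\epsilon\neq0$, set
\[
   R=I+\tilde f\,E_{ij}+\epsilon\,\frac{\Delta^\nu}{\Pi}\,E_{ii} \, .
\]
This satisfies (1). Moreover, $R=I+u(\lambda-T)^{-1}v$, where $T=\diag(p_l)$, all columns of $u$ are the $i$th unit vector, and the $l$th row of $v$ is the residue at $p_l$ of the $i$th row of $R$. Finally,
\[
   \det(\lambda-T+vu)=\Pi\,\det R=\Pi+\epsilon\,\Delta^\nu
\]
is a real polynomial that does not depend on $y$. For small $\epsilon$ its zeros are simple, real and close to the $p_l$. They differ from the $p_l$ because $\Delta(p_l)\neq0$. So $R$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Assume (i). The Darboux matrix of $A^{(\ell)}$ is regular and invertible at each $\lambda_0\in\sigma$. It shows that $A$ and $A'$ are equivalent to order $\ell+1$ there, and (ii) follows.

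Conversely, let $A$ and $A'$ be equivalent to order $\nu=k(\ell+2)^2$ at the eigenvalues. By Lemma~\ref{lem:wave}(c), this then holds at every $\lambda_0\in Z$. Let $G$ be the corresponding series. Since the traces agree, $d_\lambda\det G\equiv0$ modulo $\fm^\nu$. Dividing $G$ by an $m$th root of its determinant, we may assume $\det G=1$.

Over a commutative local ring, Gaussian elimination writes any matrix of determinant one as a product of elementary matrices. We apply this to $G|_S$ and truncate the entries of the factors modulo $\fm^\nu$. Let $D$ consist of small discs around the points of $Z$. We regard each factor as a function on its own disc, and extend it by $I$ to the other discs. The product $\gamma$ of all factors satisfies $\gamma\equiv G|_S$ at every $\lambda_0\in Z$.

Lemma~\ref{lem:approx} yields a Darboux transform $A^{(\ell)}$ of $A$, with Darboux matrix $G^{(\ell)}$, such that $R^{(\ell)}:=G^{(\ell)}|_S\equiv G|_S$. Then $H=G\,(G^{(\ell)})^{-1}$ satisfies the hypothesis of Lemma~\ref{lem:rigid} for the pair $A^{(\ell)},A'$. So these have the same $\ell$-jet.

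(b) Now $G$ can be taken holomorphic and independent of $\ell$. We factorize $G|_S$ over the ring of convergent series, without truncation. For small $B$ and $D$, Lemma~\ref{lem:approx} then applies to $\gamma=G|_S$, and we can arrange in addition that $R^{(\ell)}\to\gamma$ uniformly on $B\times D$.

Choose a disc system $D'$ in the interior of $D$. Let $\psi,\psi',\psi^{(\ell)}$ be the wave functions of $A,A',A^{(\ell)}$. Near $\{o\}\times\pa D'$ we have
\[
   G\,\psi=\psi'\,\gamma(w,\lambda) \, , \qquad G^{(\ell)}\psi=\psi^{(\ell)}R^{(\ell)}(w,\lambda) \, ,
\]
because in each case both sides solve the same linear system and agree on $S$. Consequently,
\begin{equation}
   \Xi^{(\ell)}:=\psi'\;\big(R^{(\ell)}\gamma^{-1}\big)(w,\lambda)\;\psi'^{-1}
   =\big(\psi^{(\ell)}\psi'^{-1}\big)^{-1}\,\big(G^{(\ell)}G^{-1}\big) \, . \label{Xi}
\end{equation}
The right side is a factorization (\ref{birk}) for $D'$, valid for $x$ in a neighbourhood of $o$ that may depend on $\ell$. But $\Xi^{(\ell)}$ itself is holomorphic on the product of a fixed complex ball $\cU$ around $o$ with a fixed annular neighbourhood of $\pa D'$, and it tends to $I$ uniformly there.

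For large $\ell$, the factor $\Xi^{(\ell)}_-$ therefore exists on all of $\cU$, is holomorphic in $x$, and tends to $I$ uniformly. By uniqueness it equals $\psi^{(\ell)}\psi'^{-1}$ near $o$. By Lemma~\ref{lem:wave}(b), its coefficient of $\lambda^{-1}$ at $\infty$ is $\phi'-\phi^{(\ell)}$, with potentials that vanish on $S$. Hence $\phi^{(\ell)}$ extends to $\cU$ and converges uniformly to $\phi'$. Cauchy's estimates give $A^{(\ell)}\to A'$ on a smaller ball. The finitely many remaining $A^{(\ell)}$ can be replaced by a later member of the sequence.
\end{proof}

\begin{corollary}
\label{cor:zero}
If the pencil has no eigenvalue at $o$, then every finite jet of a trace-free smooth solution is the jet of a solution $-d_{N_1}(\theta\,\Omega^{-1}\eta)$ generated from the zero seed. In the analytic case, every trace-free solution is a uniform limit of these near $o$. \hfill $\Box$
\end{corollary}

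\section{Regular pencils and the general solution}
\label{sec:regular}

This section concerns the analytic case. We call the pencil \emph{regular} at $o$ if
\[
   \rk N(\lambda)(o)\geq k-1 \qquad \forall\lambda\in\bbC \, .
\]
This is a condition at the single point $o$, and the Jordan-Kronecker type may vary nearby. An analytic submanifold $\Sigma\ni o$ of dimension $n-k+1$ is \emph{non-characteristic} if the complexification of $T_o\Sigma$ is transversal to the image of every non-trivial complex linear combination of $N_1(o)$ and $N_2(o)$.

\subsection{The Cauchy problem}

\begin{theorem}
\label{thm:cauchy}
Let $N_1,N_2$ be analytic and satisfy (\ref{torsion}) and (\ref{H}). The following conditions are equivalent.
\begin{itemize}
\item[(i)] The pencil is regular at $o$.
\item[(ii)] There is a non-characteristic submanifold through $o$.
\item[(iii)] Every $k$-tuple of matrices equals $(A_1(o),\ldots,A_k(o))$ for some solution $A$.
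\end{itemize}
If $\Sigma$ is non-characteristic, then for any analytic matrix germs $\hat A_1,\ldots,\hat A_k$ on $\Sigma$ there is exactly one analytic solution with $A_a|_\Sigma=\hat A_a$. It is given by (\ref{chi}) and (\ref{formula}) below.
\end{theorem}

We first describe the geometry near a non-characteristic $\Sigma$. Since $\Sigma$ is transversal to $\im N_1$, we can choose the coordinates so that $\Sigma=\{s^1=\cdots=s^{k-1}=0\}$. Then $S\subset\Sigma$. In this subsection, $i,j$ run from $1$ to $k-1$. The $k\times(k-1)$ matrix $(M_a{}^i(o,\lambda))$ has rank $k-1$ for all $\lambda\in\bbC$. So the cofactors $e^a(x,\lambda)$ of the last column of $M$ have no common zero at $x=o$. The vector field
\begin{equation}
   V:=e^aL_a=(\det M)\,\pa_k+e^a\,(Y_ay^l)\,\frac{\pa}{\pa y^l} \label{V}
\end{equation}
is tangent to $\Sigma$. For a flat $\cA$ we set $\cA^\Sigma:=e^a\cA_a|_\Sigma$.

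\begin{lemma}
\label{lem:basis}
For $x$ near $o$, the $e^a(x,\cdot)$ form a basis of the polynomials of degree at most $k-1$.
\end{lemma}
\begin{proof}
It suffices to prove linear independence at $o$. Let $b_ae^a(o,\lambda)=0$ for all $\lambda$, with constants $b_a$. Then $b_a=M_a{}^i(o,\lambda)\,\beta_i(\lambda)$ with unique entire functions $\beta_i$. The equations with $a<k$ show that $\beta_i=O(1/\lambda)$ at $\infty$. Hence $\beta_i=0$ and $b_a=0$.
\end{proof}

Let $D$ be a disc system and $\cO$ the ring of functions holomorphic near $\{o\}\times D$. The $L_a$ are independent wherever $\det M\neq0$, so they generate a free $\cO$-module $\cL$ of vector fields. By (\ref{LL}) it is closed under brackets. The next lemma is a version of the splitting theorem for Lie algebroids (see \cite{Fern02}) that is uniform in $\lambda\in D$.

\begin{lemma}
\label{lem:split}
There is a holomorphic map $\zeta(x,\lambda)$ from a neighbourhood of $\{o\}\times D$ to the complexification of $\Sigma$, equal to the identity on $\Sigma$, with the following properties. For each $\lambda$, $(s^1,\ldots,s^{k-1},\zeta)$ are coordinates. In these coordinates, $\cL$ has the commuting basis $W_i=\pa/\pa s^i$ and $W$, where $W$ is the field $V|_\Sigma$ acting on $\zeta$.
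\end{lemma}
\begin{proof}
Choose polynomials $b_a(\lambda)$ with $b_ae^a(o,\lambda)=1$. The square matrix with columns $(M_a{}^i)$ and $(b_a)$ has determinant $b_ae^a$, so it is invertible over $\cO$. The rows of its inverse give a basis $\tilde W_1,\ldots,\tilde W_{k-1},V$ of $\cL$ with $\tilde W_is^j=\delta_i^j$. The elements of $\cL$ that annihilate all $s^j$ form the submodule $\cO V$. In particular, $[\tilde W_i,V]\in\cO V$.

The flow $\varphi^i_t$ of $\tilde W_i$ preserves both $\cL$ and $\cO V$. Indeed, the pullbacks of a basis of either module satisfy a linear ODE in $t$, so they differ from that basis by an invertible holomorphic matrix. Define the new coordinates by
\[
   x=\varphi^1_{s^1}\circ\cdots\circ\varphi^{k-1}_{s^{k-1}}(\zeta) \, , \qquad \zeta\in\Sigma \, .
\]
The functions $s^i$ keep their meaning, since $\tilde W_is^j=\delta^j_i$. At each point, $W_i$ is the image of $\tilde W_i$ under the first $i-1$ flows. So $W_i\in\cL$, and $W_i-\tilde W_i\in\cO V$. Likewise, $W$ is the image of $V$ under all the flows, and thus an invertible multiple of $V$. Hence $W_i,W$ is a basis. Its members commute by construction.
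\end{proof}

We may regard $\cA$ as the $\cO$-linear map $L_a\mapsto\cA_a$ on $\cL$. Condition (\ref{flat}) is tensorial, so it can be checked in any basis of $\cL$. For any matrix $U(\zeta,\lambda)$ holomorphic near $\{o\}\times D$, the assignment
\[
   \cA[U] : \quad W_i\mapsto0 \, , \qquad W\mapsto U(\zeta,\lambda)
\]
is therefore flat, and $\cA[U]^\Sigma=U$. Conversely, if $\cA$ is flat, the equations $W_iG=\cA(W_i)\,G$ with $G|_\Sigma=I$ are compatible. In the gauge defined by their solution, the $W_i$-components vanish, and flatness makes the $W$-component independent of the $s^i$. Thus
\begin{equation}
   \mbox{there is an intertwiner $G$ from $\cA[\cA^\Sigma]$ to $\cA$ with $G|_\Sigma=I$.} \label{model}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:cauchy}]
We begin with the Cauchy problem. Put $U=e^a\hat A_a$ and solve, on $\Sigma$,
\begin{equation}
   V\chi=U\chi \, , \qquad \chi|_S=I \, . \label{chi}
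\end{equation}
This is a linear ODE along the integral curves of $V$. Divide it by $\det M$, which has degree $k$ in $\lambda$. By (\ref{V}), the coefficient of $\pa_k$ becomes $1$, while all other coefficients are holomorphic near $\{o\}\times D^-$ and vanish at $\infty$. So $\chi$ is holomorphic and invertible near $\{o\}\times D^-$, and $\chi=I$ at $\lambda=\infty$.

Now apply Proposition~\ref{prop:birk} to $\cA[U]$, for which $\Psi=\chi(\zeta(x,\lambda),\lambda)$. It gives the solution $A=d_{N_1}\phi$ with
\begin{equation}
   \chi(\zeta(x,\lambda),\lambda)=G^{-1}\psi \quad \mbox{on } \pa D \, , \qquad
   \phi=\lim_{\lambda\to\infty}\lambda\,(I-\psi) \, . \label{formula}
\end{equation}
For $x\in\Sigma$, uniqueness of the factorization gives $\psi=\chi$ and $G=I$. Since $V$ is tangent to $\Sigma$, it follows that $A^\Sigma=U$. By Lemma~\ref{lem:basis}, $A_a|_\Sigma=\hat A_a$.

By (\ref{model}), two solutions with the same data are related by an intertwiner that is holomorphic near $\{o\}\times D$ and equals $I$ on $\Sigma\supset S$. By Lemma~\ref{lem:rigid} they have the same Taylor series. This settles the Cauchy problem, and shows that (ii) implies (iii).

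Assume (i). Consider the complex covectors at $o$ that annihilate the image of some non-trivial combination of $N_1$ and $N_2$. They form an algebraic cone, which is the union of a one-parameter family of subspaces of dimension $n-k$ and finitely many subspaces of dimension $n-k+1$. Its dimension is at most $n-k+1$, so a generic subspace of dimension $k-1$ meets it only in $0$. Real subspaces are Zariski dense in the Grassmannian, so there is a real one with this property. Any $\Sigma$ with this conormal space is non-characteristic, which is (ii).

Finally, suppose (i) fails. Then there are $\lambda_0$ and independent $\xi,\tilde\xi\in\bbC^k$ with $\xi^aL_a=\tilde\xi^aL_a=0$ at $(o,\lambda_0)$. By (\ref{flat}), every solution satisfies
\[
   [\xi^aA_a,\tilde\xi^bA_b]=-\xi^a\tilde\xi^b\,C^c_{ab}\,A_c \qquad \mbox{at } o \, .
\]
Since $m\geq2$, the left side is a non-zero quadratic function of $A(o)$, while the right side is linear. So (iii) fails.
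\end{proof}

\begin{remark}
The map $\zeta$ in (\ref{formula}) comes from ODEs that do not involve the Cauchy data. The data enter only through two linear problems, (\ref{chi}) and the factorization. \hfill $\Box$
\end{remark}

\subsection{Diagonal seeds}

Let the pencil be regular, fix a non-characteristic $\Sigma$, and let $\lambda_0\in\sigma$. A non-zero vector $\xi$ with $\xi^aL_a=0$ at $(o,\lambda_0)$ annihilates the first $k-1$ columns of $M$, so it is proportional to $(e^a(o,\lambda_0))$. Hence $V$ vanishes at $(o,\lambda_0)$. By (\ref{gauge}), the conjugacy class of $A^\Sigma(o,\lambda_0)$ is then preserved by Darboux transformations. By Theorem~\ref{thm:cauchy}, this matrix is arbitrary. So, for a regular pencil, the zero seed reaches all trace-free jets \emph{only} if $\sigma$ is empty.

Let $\mu_1,\ldots,\mu_{n-k+1}$ be the eigenvalues of the linearization of $V|_\Sigma$ at $o$, for $\lambda=\lambda_0$. Let $\alpha_1,\ldots,\alpha_m$ be the eigenvalues of $A^\Sigma(o,\lambda_0)$. We call $A$ \emph{non-resonant} if, for every $\lambda_0\in\sigma$,
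\begin{equation}
   \alpha_i-\alpha_j\notin\mathbb{N}_0\,\mu_1+\cdots+\mathbb{N}_0\,\mu_{n-k+1} \qquad \mbox{for all } i\neq j \, . \label{nonres}
\end{equation}
This only excludes values $A(o)$ in a countable union of algebraic hypersurfaces.

\begin{theorem}
\label{thm:seeds}
Let the pencil be analytic and regular at $o$, and let $A$ be a non-resonant analytic solution.
\begin{itemize}
\item[(a)] For every $\ell$ there is a diagonal solution that has a Darboux transform with the same $\ell$-jet at $o$ as $A$.
\item[(b)] Suppose that, for every $\lambda_0\in\sigma$, the convex hull of the $\mu_l$ does not contain $0$. Then, on a complex neighbourhood of $o$, $A$ is a uniform limit of Darboux transforms of a single diagonal solution.
\end{itemize}
In both cases the parameters can be taken in $J$.
\end{theorem}
\begin{proof}
We first diagonalize $U=A^\Sigma$ near each $(o,\lambda_0)$, $\lambda_0\in\sigma$, by gauge transformations $U\mapsto(VG)G^{-1}+GUG^{-1}$ on $\Sigma$. This is the classical Poincar\'e-Dulac argument.

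For (a), the $\alpha_i$ are distinct by (\ref{nonres}), so we may assume $U(o,\lambda_0)=\alpha:=\diag(\alpha_i)$. Let $h$ be a homogeneous matrix polynomial of degree $l\geq1$ in $(\zeta,\lambda-\lambda_0)$. The transformation $I+h$ changes $U$ by $Vh+[h,\alpha]$ modulo $\fm^{l+1}$. On the $(i,j)$ entry of $h$, this is the operator $V-(\alpha_i-\alpha_j)$. The eigenvalues of $V$ on $\fm^l/\fm^{l+1}$, taken in the variables $(\zeta,\lambda-\lambda_0)$, lie in the set on the right of (\ref{nonres}). So the operator is invertible for $i\neq j$. After finitely many steps, $U$ agrees with a diagonal polynomial $U^0$ modulo $\fm^\nu$, where $\nu=k(\ell+2)^2$.

For (b), we multiply $V$ and $U$ by a common constant so that all $\mu_l$ have positive real part. The zero of $V|_\Sigma$ is non-degenerate. After a $\lambda$-dependent translation it is at $\zeta=0$ for all $\lambda$ near $\lambda_0$, and after a $\lambda$-dependent conjugation $U(0,\lambda)=\alpha(\lambda)$ is diagonal. In a suitable norm, the flow of $V$ satisfies $|\varphi_{-t}\zeta|\leq e^{-\kappa t}|\zeta|$ for some $\kappa>0$, all $t\geq0$, and all $(\zeta,\lambda)$ near $(0,\lambda_0)$.

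Fix an integer $l$ with $l\kappa>2\sup\|\alpha(\lambda)\|$. On matrix polynomials homogeneous in $\zeta$ of degree $1,\ldots,l-1$, the leading part of $h\mapsto Vh+[h,\alpha(\lambda)]$ is invertible for $\lambda$ near $\lambda_0$. This now includes the diagonal entries, since no non-empty sum of eigenvalues of the linearization vanishes. So we can achieve $U=\alpha+b$ with $b=O(|\zeta|^l)$. On a small ball, the right side of
\[
   h(\zeta)=\int_0^\infty e^{t\alpha}\,\big(b\,(I+h)\big)(\varphi_{-t}\zeta)\,e^{-t\alpha}\,dt
\]
is a contraction on the bounded holomorphic matrix functions of $(\zeta,\lambda)$. Its fixed point vanishes at $\zeta=0$ and satisfies $Vh=[\alpha,h]+b\,(I+h)$. Thus $I+h$ transforms the diagonal matrix $U^0:=\alpha(\lambda)$ exactly into $U$.

In both cases, let $D$ consist of small discs around the points of $Z$, and put $U^0=0$ on the discs around $Z\setminus\sigma$. Proposition~\ref{prop:birk}, applied to $\cA[U^0]$, gives a diagonal solution $A^0$ that is analytically equivalent to $\cA[U^0]$. Composed with $\zeta(x,\lambda)$, the above gauge transformations on $\Sigma$ relate $\cA[U^0]$ to $\cA[U]$. Congruences modulo $\fm^\nu$ are preserved, because $\zeta(o,\lambda)=o$. Together with (\ref{model}), this shows that $A^0$ and $A$ are equivalent at every eigenvalue, to order $\nu$ in case (a) and analytically in case (b).

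Finally, we replace $A^0$ by the diagonal solution $A^0+\frac1m\tr(A-A^0)\,I$, and each intertwiner $G$ from $A^0$ to $A$ by $(\det G)^{-1/m}G$. This preserves the equivalences and makes the traces equal. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section{The case where $N_1$ is the identity}
\label{sec:id}

Let $N_1$ be the identity and $N_2=N$. Then $k=n$, and $\sigma$ is the spectrum of $N(o)$. Theorem~\ref{thm:main} applies to every Nijenhuis tensor at every point. Regularity means that $N(o)$ has one Jordan block for each eigenvalue, which is gl-regularity in the sense of \cite{BKM23}. A curve is non-characteristic if its tangent vector is cyclic for $N(o)$. For analytic gl-regular $N$, the general analytic solution of the $n(n-1)/2$ matrix equations (\ref{phi_eq}) thus depends on $n$ free matrix functions of one variable. Since $V=\det(N-\lambda)\,\pa_n$, the hypothesis of Theorem~\ref{thm:seeds}(b) says that $\det(N-\lambda_0)$ has a simple zero along $\Sigma$ for each $\lambda_0\in\sigma$.

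\subsection{The non-autonomous chiral model}

Let $n=2$ and $d_Nz=h\,dz$, $d_N\bar z=\bar h\,d\bar z$, where $h(z)$ is holomorphic and $\bar h$ is its complex conjugate. Then (\ref{phi_eq}) is the equation
\begin{equation}
   (h-\bar h)\,\phi_{,z\bar z}=[\phi_{,z},\phi_{,\bar z}] \label{chiral}
\end{equation}
of \cite{MH25}. Where $h\neq\bar h$, its diagonal solutions are $\phi^0=f(z)+\tilde f(\bar z)$, with wave function
\[
   \psi^0(\lambda)=\exp\Big(\int_0^z\frac{f'\,dz}{h-\lambda}+\int_0^{\bar z}\frac{\tilde f'\,d\bar z}{\bar h-\lambda}\Big) \, .
\]
With constant columns $u_j$, constant rows $v_i$ and a constant matrix $\phi_c$, their Darboux transforms have the potentials
\begin{equation}
   \phi^0-\theta\,\Omega^{-1}\eta+\phi_c \, , \qquad
   \theta_j=\psi^0(q_j)\,u_j \, , \qquad \eta_i=v_i\,\psi^0(p_i)^{-1} \, . \label{explicit}
\end{equation}

\begin{corollary}
\label{cor:chiral}
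Let $\mathrm{Im}\,h(0)\neq0$, and let $\phi$ be a smooth solution of (\ref{chiral}) near $z=0$. Suppose that no two eigenvalues of $\phi_{,z}(0)$ differ by an element of $\mathbb{Z}\,h'(0)$, and no two eigenvalues of $\phi_{,\bar z}(0)$ by an element of $\mathbb{Z}\,\overline{h'(0)}$, where eigenvalues are counted with multiplicity. Then every finite jet of $\phi$ at $0$ is attained by (\ref{explicit}). If $h'(0)\neq0$, then $\phi$ is near $0$ a uniform limit of solutions (\ref{explicit}) with one fixed $\phi^0$.
\end{corollary}
\begin{proof}
The system (\ref{chiral}) is elliptic and analytic, so $\phi$ is analytic \cite{Morr58}. Take the real axis as $\Sigma$. Then
\[
   V=(h-\lambda)(\bar h-\lambda)\,(\pa_z+\pa_{\bar z}) \, , \qquad
   A^\Sigma=(\bar h-\lambda)\,\phi_{,z}+(h-\lambda)\,\phi_{,\bar z} \, .
\]
At $z=0$ and $\lambda_0=h(0)$ we find $\mu_1=(\bar h-h)\,h'$ and $A^\Sigma=(\bar h-h)\,\phi_{,z}$. The other eigenvalue is treated in the same way. So the assumptions give (\ref{nonres}), and Theorem~\ref{thm:seeds} applies.
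\end{proof}

\subsection{An obstruction to uniform approximation}

Matching all jets is strictly weaker than uniform approximation.

\begin{example}
\label{ex:stokes}
In coordinates $(u,t)$, let $N=\diag(u^2,1)$ and
\[
   A=U(u)\,du \, , \qquad U=\begin{pmatrix}1&u/2\\u/2&-1\end{pmatrix} .
\]
This is a solution. Theorem~\ref{thm:seeds}(a), applied on the $u$-axis, shows that each of its jets at $0$ is attained by a $t$-independent Darboux transform of a diagonal seed, with parameters in $J$.

Suppose that Darboux transforms $A^{(\ell)}$ of diagonal analytic seeds, with parameters in $J$, converge uniformly to $A$ on a complex neighbourhood of $0$. Restrict to $t=0$, and let $U^{(\ell)}$ and $\diag(\alpha_\pm^{(\ell)})$ be the $du$-components of $A^{(\ell)}$ and of its seed. Setting $\lambda=u^2$ in (\ref{gauge}) shows that the $\alpha^{(\ell)}_\pm$ are the eigenvalues of $U^{(\ell)}$. For large $\ell$, they therefore extend to a fixed small disc and, suitably labelled, converge there to $\pm\sqrt{1+u^2/4}$.

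We take the disc so small that $u^2\notin J$ on it. Then $\theta$ and $\eta$ are holomorphic on it, and the Darboux matrix at $\lambda=0$ is meromorphic. So the monodromy of $u^2\psi_{,u}=U^{(\ell)}\psi$ around $0$ is conjugate to that of the seed. Its trace is
\[
   \exp\big(2\pi\mathrm{i}\,\alpha^{(\ell)}_{+,u}(0)\big)+\exp\big(2\pi\mathrm{i}\,\alpha^{(\ell)}_{-,u}(0)\big)\;\longrightarrow\;2 \, .
\]
But the only other singularity of $u^2\psi_{,u}=U\psi$ is a simple pole at $u=\infty$, whose residue has eigenvalues $\pm1/2$. Its monodromy has trace $-2$. This contradicts the continuous dependence of monodromy on the coefficients. \hfill $\Box$
\end{example}

\section{Self-dual Yang-Mills equations with variable coefficients}
\label{sec:sdYM}

In Section~6.1 of \cite{MH25}, $n=2k$ and
\[
   N_1=\begin{pmatrix}(N^\mu{}_\nu)&0\\0&0\end{pmatrix} , \qquad
   N_2=\begin{pmatrix}0&0\\(N^{\bar\mu}{}_\nu)&0\end{pmatrix} ,
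\]
with $(N^\mu{}_\nu)$ invertible. Condition (\ref{H}) holds, and $\sigma\subseteq\{0\}$. The corank of $(N^{\bar\mu}{}_\nu)$ at $o$ decides among three cases.

If this block is invertible, then $\sigma$ is empty. By Corollary~\ref{cor:zero}, the zero seed and constant real diagonal $P,Q$ already produce every finite jet of every trace-free smooth solution. In the analytic case they approximate every trace-free solution uniformly near $o$, and the general solution depends on $k$ matrix functions of $k+1$ variables. The self-dual Yang-Mills equation is the case of constant coefficients with $k=2$.

If the coefficients are analytic and the corank is one, the count of solutions is the same. The zero seed no longer suffices, but diagonal seeds produce all jets of non-resonant solutions.

If the corank is at least two, the system imposes non-trivial quadratic constraints on the first derivatives of $\phi$ at $o$. Theorem~\ref{thm:main} still describes what can be reached from a given seed.

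\section{Conclusions}
\label{sec:concl}

The binary Darboux transformation of \cite{DMH13,MH25} was known to map solutions of (\ref{phi_eq}) to solutions. Theorem~\ref{thm:main} supplies a converse. Apart from the trace, the only obstructions to reaching a solution to all orders lie at the finitely many eigenvalues of the pencil, and the Cauchy-matrix case with real parameters is already enough. Theorem~\ref{thm:cauchy} identifies the analytic pencils for which the overdetermined system has no algebraic constraints, and integrates it for all of them. For these pencils, diagonal seeds account for all non-resonant solutions.

All statements are local, assume (\ref{H}), and concern complex matrices without reality conditions. For uniform approximation we have a sufficient condition, and an example in which all jets are matched but uniform approximation fails. A condition that is both necessary and sufficient remains to be found. Example~\ref{ex:stokes} shows that it must take account of the monodromy of the linear system.

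\end{document}
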